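# Kinetic Constraints, Energy Gap and Quantum Annealing of the East Chain

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A system can relax very slowly even when its ground state is trivial, if the motion of each spin requires help from a neighbour. The simplest example is the East chain [1]. Each site is either empty or carries a defect, and a site can change only while its left neighbour carries a defect. An isolated defect can therefore be removed only by first creating others.

Chakrabarti and Das [2] used this chain to compare quantum annealing [3] with thermal annealing. Their simulations with Stinchcombe [4] gave a quantum annealing time about $10^3$ times shorter than the thermal one, at one system size. The quantum dynamics was replaced there by a semiclassical Monte Carlo rule, and the gain came from letting the spins tunnel through the constraint. The gain was expected to disappear for an impenetrable constraint [4].

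Here we treat the Schrödinger equation itself and keep the constraint impenetrable, so that both methods use the same spin flips. We prove that quantum annealing takes a disordered chain of $N$ spins to its exact ground state in time $O(N^2\ln^2N)$, while every cooling schedule needs more than polynomial time. The ratio of the two annealing times thus grows faster than any power of $N$.

The Hamiltonian is that of the quantum East model [5]. Its localized ground state was studied by Pancotti et al. [6], whose two block decompositions we use below. The annealing path meets a first-order transition, known from the large deviations of the classical model [7]. Bodineau and Toninelli [8] proved that an interface between the two phases has a positive cost. Bodineau, Lecomte and Toninelli [9] described such an interface heuristically as a Brownian particle, and that picture guides our analysis. These works do not bound the excitation gap through the transition, which is what annealing requires.

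Algebraic gaps at first-order transitions have been found in other chains [10]. Large advantages of quantum annealing are known for specially designed nonlocal cost functions and for oracle problems [11]. We know of no earlier proof of a superpolynomial advantage in a kinetically constrained glass model.

## 2. East Model in a Transverse Field

Let $n_i\in\{0,1\}$, $1\le i\le N$, indicate the defects, with a permanent defect $n_0=1$ at the left end. The cost function is $\sum_{i=1}^N n_i$. The Hamiltonian is
$$H_N(\Gamma,u)=\sum_{i=1}^N n_{i-1}(1-\Gamma\sigma_i^x)+u\,n_N ,\tag{1}$$
where $\Gamma$ is the transverse field and $u$ is the longitudinal field on the last spin. We set $H_0(\Gamma,u)=u$. For $u=1$,
$$H_N(\Gamma,1)=\mathcal N-\Gamma A,\qquad \mathcal N=1+\sum_{i=1}^Nn_i,\qquad A=\sum_{i=1}^Nn_{i-1}\sigma^x_i .\tag{2}$$

We write $E_N(\Gamma,u)$ and $E'_N(\Gamma,u)$ for the two lowest eigenvalues, and $\Delta_N=E'_N-E_N$. For $\Gamma>0$ the ground state is unique and positive, by the Perron–Frobenius theorem. The letters $c,C$ denote positive constants independent of $N,\Gamma,u$, which may change from line to line.

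At $(\Gamma,u)=(1,0)$ the ground state is the disordered product state $|+\rangle^{\otimes N}$, where $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$. Quantum annealing starts there. We first raise $u$ from 0 to 1, and then lower $\Gamma$ from 1 to 0.

Thermal annealing starts from a uniformly random configuration. At rate one, each site $i$ with $n_{i-1}=1$ is reset, and it becomes a defect with probability $q(t)=1/(1+e^{1/T(t)})$. A *cooling schedule* is any non-increasing function $q:[0,\tau]\to[0,\frac12]$, which may depend on $N$. The Metropolis rule differs from this one only by a time change with a factor between 1 and 2.

**Theorem 1 (gap).** For $N\ge2$ and $\Gamma,u\in[0,1]$,
$$c\,[N^{-2}+(1-\Gamma)^{2/3}]\le\Delta_N(\Gamma,1)\le C\,[N^{-2}+(1-\Gamma)^{2/3}],\tag{3}$$
$$\Delta_N(1,u)\ge cN^{-2}.\tag{4}$$

**Theorem 2 (quantum annealing).** For $N\ge2$ and $0<\delta<1$ there is a monotone schedule along the above path, of duration at most $C\delta^{-1}N^2\ln^2N$, which brings $|+\rangle^{\otimes N}$ within norm distance $\delta$ of $|0\cdots0\rangle$, up to a phase. Linear ramps of duration $C\delta^{-1}N^5$ do the same.

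**Theorem 3 (thermal annealing).**

(a) For large $N$ and every cooling schedule with $\tau\le N^{\frac12\ln\ln N}$, the probability of ever visiting the ground state is at most $\exp(-N^{1/4})$.

(b) There is $b>0$ such that this probability tends to zero for all cooling schedules with $q(0)\ge\frac14$, $|\dot q|\le\tau^{-1/2}$ and $\tau\le\exp(b\ln^2N)$.

Part (b) covers the schedule $T=T_0e^{-t/\tau_C}$ of [2,4], with $T_0\ge1$, run for any time up to $\tau_C^2$.

## 3. Thermal Annealing

We use two known properties of the classical chain.

* **Barrier** [12]. Starting from an empty interval, its $2^k$-th site cannot be excited without at some time having $k+1$ defects among its first $2^k$ sites.
* **Relaxation** [13]. At fixed $0<q\le\frac12$ the relaxation time is at most $\exp[C\ln^2(1/q)]$, uniformly in the length.

The sites to the left of $i$ evolve independently of the resets at $i$. Given their whole history, the probability $p_i(t)$ of a defect at $i$ obeys
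$$\dot p_i=n_{i-1}(t)\,[q(t)-p_i],\qquad p_i(0)=\tfrac12 .\tag{5}$$
Hence $q(t)\le p_i(t)\le\frac12$, and $p_i$ is non-increasing.

Put $\varepsilon=N^{-1/2}$, and choose $t_1\in[0,\tau]$ so that $q\ge\varepsilon$ before $t_1$ and $q<\varepsilon$ after it. The ground state can be entered only from $(1,0,\dots,0)$, at rate at most one. By (5), the probability of visiting it by time $t_1$ is at most
$$(1+\tau)(1-\varepsilon)^{N-1}.\tag{6}$$

Suppose next that an interval of $\ell=2^k$ sites is empty at time $t_1$, and condition on the history to its left. Restart (5) from $p_i(t_1)=0$. At any later time, any $k$ given sites of the interval are all excited with probability at most $\varepsilon^k$. New defects appear in the interval at rate at most $\ell\varepsilon$. By the barrier property, its last site is excited before time $\tau$ with probability at most
$$\tau\binom{\ell}{k}\varepsilon^k\,\ell\varepsilon\le\tau(\ell\varepsilon)^{k+1}.\tag{7}$$

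**(a) For arbitrary cooling**

Let $\ell$ be the largest power of two not exceeding $\frac15\log_2N$. Then $(\ell\varepsilon)^{k+1}=N^{-(1/2-o(1))\log_2\ln N}$, so (7) is below $\frac12$.

Divide the chain into blocks of $\ell+1$ sites. Whatever the history to its left, a block reads $0\cdots01$ at time $t_1$ with probability at least $2^{-\ell}\varepsilon$. Its defect then survives until $\tau$ with probability at least $\frac12$. The probability that no block retains such a defect is therefore at most
$$(1-2^{-\ell-1}\varepsilon)^{\lfloor N/(\ell+1)\rfloor}\le\exp(-cN^{3/10}/\ln N).$$
Together with (6), this proves Theorem 3(a).

**(b) For gradual cooling**

By (a) we may assume $\tau\ge N$, and by (6) we may assume $t_1<\tau$. Take $k=\lfloor a\sqrt{\ln\tau}\rfloor$, $\ell=2^k$ and $q_*=\ell^{-2}$. Fix $a$ so small that the relaxation time at $q_*$ is at most $\tau^{1/16}$. For small $b$ we have $\ell\le N^{1/8}$, so $q$ passes through $q_*$ at a time $t_*$ with $\tau^{1/8}\le t_*\le t_1$.

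During $[t_*-\tau^{1/8},t_*]$ we have $|q-q_*|\le\tau^{-3/8}$. The first $\ell$ sites can thus be coupled to the dynamics at constant $q_*$, with failure probability at most $\ell\tau^{-1/4}$. That dynamics ends within total variation distance $q_*^{-\ell/2}e^{-\tau^{1/16}}$ of equilibrium. Since $\ell=\tau^{o(1)}$ and $\ell q_*\to0$, the mean number of defects on these sites at time $t_*$ tends to zero. By (5) it is no larger at $t_1$.

So with probability tending to one, the first $\ell$ sites are empty at $t_1$ while, by (6), some other site is not. To remove that defect, site $\ell$ must be excited. By (7) this has probability at most $\exp(\ln\tau-\frac38a\sqrt{\ln\tau}\,\ln N)$, which tends to zero if $\sqrt b\le a/4$. This proves Theorem 3(b).

## 4. Energy Gap

### 4.1 A Bound on the First Excited Level

Let $0\le\Gamma\le1$ and $u\ge0$. Appending an empty site on the right of a state preserves its energy in $H_N(\Gamma,1)$. At $\Gamma=1$, inserting a spin $|+\rangle$ on the left does not raise the energy, since it only halves one non-negative term. Thus
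$$E_{N+1}(\Gamma,u)\le E_N(\Gamma,1),\qquad E_{N+1}(1,u)\le E_N(1,u).\tag{8}$$

The following lemma bounds the first excited level by ground state energies of shorter chains.

**Lemma 1.** For $N\ge1$,
$$E'_N(\Gamma,u)\ge E_{N-1}(\Gamma,1).\tag{9}$$
For $1\le M<N$ and $\bar E=\min_{0\le j\le N-M}E_j(\Gamma,u)$,
$$E'_N(\Gamma,u)\ge\min\{E'_M(\Gamma,\bar E),\;E_M(\Gamma,0)+\bar E\}.\tag{10}$$

*Proof.* At $u=0$ the operator $\sigma_N^x$ is conserved, so
$$H_N(\Gamma,u)\ge H_N(\Gamma,0)\cong H_{N-1}(\Gamma,1-\Gamma)\oplus H_{N-1}(\Gamma,1+\Gamma).\tag{11}$$
The second block has no level below $E_{N-1}(\Gamma,1)$. The first has at most one, by induction and (8); for $N=1$ it is one-dimensional. This gives (9).

For (10), write $H_N(\Gamma,u)=H_M(\Gamma,0)+H^R$. The operator $H^R$ conserves the position $j$ of the leftmost defect in $[M,N]$, and acts in that sector as $H_{N-j}(\Gamma,u)$. It vanishes if there is no such defect. Let $\Pi$ project on the configurations with a defect in $[M+1,N]$. Then
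$$H_N(\Gamma,u)\ge H_M(\Gamma,0)+\bar E\,[\Pi+(1-\Pi)n_M].$$
The right side equals $H_M(\Gamma,\bar E)$ for $\Pi=0$. It is at least $E_M(\Gamma,0)+\bar E$ for $\Pi=1$. ∎

### 4.2 Size of the Gap

**(a) For $\Gamma=1$**

Put $e_N=E_N(1,1)$, and let $\chi^N$ be the normalized positive ground state. By (8), $e_N$ decreases to a limit $\gamma$.

The operator $-\frac12H_N(1,0)$ generates the thermal dynamics at $q=\frac12$. By (11), $E_{N+1}(1,2)$ is an excited level of $H_{N+2}(1,0)$, and by (8) it is at most $e_N$. The relaxation property therefore gives $\gamma>0$. From (9) we also get
$$H_N(1,0)\ge\gamma\,\big(1-|+\rangle\langle+|^{\otimes N}\big).\tag{12}$$

In Appendix A we show that the rightmost defect moves like a particle of finite mass: for some $D>0$,
$$e_N=\gamma+\frac{\pi^2D}{N^2}+O(N^{-3}).\tag{13}$$
In particular, $c\le(N+1)^2(e_N-\gamma)\le C$ for all $N\ge0$. Lemma 1 with $M=\lceil N/2\rceil$ now gives
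$$\Delta_N(1,1)\ge e_{\lfloor N/2\rfloor}-e_N\ge cN^{-2}$$
for large $N$. The remaining finitely many $N$ have a positive gap. The extension (4) to all $u\in[0,1]$ is proved in Appendix B.

**(b) For general $\Gamma$**

Put $s=1-\Gamma$ and $w=s+N^{-3}$. We must show that the gap is of order $w^{2/3}$. From (2),
$$H_N(\Gamma,1)=\Gamma H_N(1,1)+s\mathcal N\ge\Gamma\gamma+s\mathcal N.\tag{14}$$

Take $m=\lfloor w^{-1/3}/4\rfloor$. Consider the states $\chi^m$ and $|+\rangle^{\otimes(m+2)}\otimes\chi^m$, each completed by empty sites. Both have energy at most $\Gamma e_m+s(2m+3)\le\Gamma\gamma+Cw^{2/3}$, and their overlap is at most $\frac12$. The min–max principle for the non-negative operator $H_N(\Gamma,1)-\Gamma\gamma$ gives
$$\Gamma\gamma\le E_N(\Gamma,1)\le E'_N(\Gamma,1)\le\Gamma\gamma+Cw^{2/3}.\tag{15}$$
This contains the upper bound in (3).

Since $\|A\|\le N$, the lower bound follows from (a) when $s\le c_1N^{-3}$, with $c_1$ small. We may therefore assume $s\ge cw$. Let $M=\lfloor\theta w^{-1/3}\rfloor$, where $\theta$ is a small constant.

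Suppose $M\ge1$. Then $s$ and $sM$ are at most $\theta^3$. We have $H_M(\Gamma,0)=\Gamma H_M(1,0)+sY$ with $Y=\sum_{i=0}^{M-1}n_i$. Write a unit vector as $\alpha|+\rangle^{\otimes M}+\phi^\perp$. Since $0\le Y\le M$, and $Y$ has mean at least $M/2$ in $|+\rangle^{\otimes M}$,
$$\langle Y\rangle\ge\tfrac14M|\alpha|^2-M\|\phi^\perp\|^2 .$$
With (12), this gives $E_M(\Gamma,0)\ge sM/4$ for small $\theta$. Also $\bar E\ge E_N(\Gamma,1)$ by (8). Lemma 1, (14) and (15) then yield
$$\Delta_N(\Gamma,1)\ge\min\{cM^{-2}-Cw^{2/3},\;sM/4\}.$$
This is at least $cw^{2/3}$ once $\theta$ is fixed small enough.

If $M=0$, then $w>\theta^3$. We apply (10) with the cut after the first site. As $E'_1(\Gamma,\bar E)\ge1+\bar E$ and $E_1(\Gamma,0)=s$, we get $\Delta_N(\Gamma,1)\ge s\ge cw^{2/3}$. This proves (3).

## 5. Quantum Annealing

In each stage the Hamiltonian has the form $H(\lambda)=H(0)+\lambda V$ with $0\le\lambda\le1$. Let $E(\lambda)$ be its ground state energy. Suppose there are positive functions $\Lambda(\lambda)$ and $w(\lambda)$ such that
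$$\Delta\ge c\Lambda,\qquad \pm wV\le C\,(H-E+\Lambda).\tag{16}$$
Appendix C shows that, for a ramp $\dot\lambda=v(\lambda)>0$ started in the ground state, the final distance from the ground state is at most
$$C\left[\max\frac{v}{w\Lambda}+\int\Big(\frac vw+|v'|\Big)\frac{d\lambda}{w\Lambda}\right].\tag{17}$$

Following the idea of local adiabatic evolution [14], we slow down where the gap is small. We take $v=\kappa w\sqrt\Lambda/N$, with $\kappa$ a small parameter. In both stages we shall have $\Lambda\ge N^{-2}$ and $|v'|\le2v/w$. Then
$$\text{duration}=\frac{N^2I}{\kappa},\qquad\text{error}\le C\kappa(1+I),\qquad I=\int_0^1\frac{d\lambda}{Nw\sqrt\Lambda}.\tag{18}$$

### 5.1 Raising the Boundary Field

Here $\lambda=u$ and $V=n_N$. For all real $u\le1$ define
$$\Lambda(u)=e_N-E_N(1,u)+N^{-2}.$$
On $[0,1]$ the bounds (4) and (9) give $\Delta\ge c\Lambda$.

The function $\Lambda$ is smooth and convex, with $-1\le\Lambda'<0$, and it is unbounded as $u\to-\infty$. Define $w(u)$ by $\Lambda(u-w)=2\Lambda(u)$. Then $w\ge\Lambda$. Convexity gives $|\Lambda'|\le\Lambda/w$ and $|w'|=|1-2\Lambda'(u)/\Lambda'(u-w)|\le1$. Condition (16) holds because
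$$0\le wV=H(u)-H(u-w)\le H(u)-E(u)+\Lambda(u).$$

Define $u_j$ by $\Lambda(u_j)=2^jN^{-2}$ for $j\ge0$. On $[u_{j+1},u_j]$ we have $w\ge\max\{u-u_{j+1},\,2^jN^{-2}\}$. Therefore
$$I\le\sum_{j\ge0}2^{-j/2}(1+2\ln N)\le C\ln N .$$
For a linear ramp $v=1/\tau$, the same bound on $w$ makes (17) at most $CN^4/\tau$.

### 5.2 Lowering the Transverse Field

Here $\lambda=s$ and $V=A$. We take $w=s+N^{-3}$ and $\Lambda=w^{2/3}$. The gap condition in (16) is (3). The other condition follows from (14) and (15):
$$\pm wA\le w\mathcal N\le s\mathcal N+2N^{-2}\le H-E+C\Lambda .$$
Now $I\le3$, and the schedule is explicitly
$$\Gamma(t)=1+N^{-3}-\Big(N-\frac{\kappa t}{3N}\Big)^{-3}.$$
For a linear ramp, (17) is at most $CN^5/\tau$.

The errors of the two stages add. Choosing $\kappa=c\delta/\ln N$ in the first stage and $\kappa=c\delta$ in the second proves Theorem 2.

The exponential schedule $\Gamma=e^{-t/\tau_Q}$ can also be used in the second stage. It has $v=(1-s)/\tau_Q$, so (17) is at most $CN^5/\tau_Q$. One may stop at $\Gamma=c\delta$, since the ground state has a bounded derivative near $\Gamma=0$ by (C1).

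## 6. Summary and Discussions

Quantum annealing reaches the exact ground state of the East chain in time $O(N^2\ln^2N)$. Thermal annealing needs more than $N^{\frac12\ln\ln N}$ for every cooling schedule, and more than $N^{b\ln N}$ for gradual ones. The constant factor found semiclassically in [2,4] is thereby replaced by a superpolynomial separation, with no penetration of the constraint.

The mechanism can be read from the proofs. Cooling opens empty intervals throughout the chain, and these trap the defects to their right. Quantum annealing instead releases a single front from the right end. The term $s\mathcal N$ in (14) then pushes this front to the left, and it leaves no defects behind.

The comparison concerns the exact ground state; we claim no advantage at a fixed residual density as $N\to\infty$. Schedules with reheating are not covered. The $O(N^2\ln^2N)$ schedule uses the energy curve $E_N(1,u)$, whereas the linear ramps need no such knowledge. Finally, the ground state is known in advance, so the result compares two physical dynamics and is not a speed-up over all classical algorithms.

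## 7. Appendix

### Appendix A: Motion of the Front

**The infinite chain.** Let $X$ be the position of the rightmost defect, which we call the front, and put $\xi_j=n_{X-j}$. Let $\mu$ be the fair product measure on $\xi=(\xi_1,\xi_2,\dots)$. A state of the infinite chain is a square-summable sequence $\phi=(\phi_x)_{x\in\mathbb Z}$ with $\phi_x\in L^2(\mu)$. Define
$$(Sg)(\xi)=2^{-1/2}g(1,\xi_1,\xi_2,\dots),\qquad \mathcal L(g)=\sum_{j\ge1}\langle g,\xi_{j+1}(1-\sigma^x_j)g\rangle,$$
where $\sigma_j^x$ flips $\xi_j$. We have $\|S\|\le1$, and we take $\mathcal L$ on its maximal domain. The quadratic form of $\sum_{i\in\mathbb Z}n_{i-1}(1-\sigma_i^x)$ is
$$\mathcal E(\phi)=\sum_x\big[\|\phi_x-S\phi_{x+1}\|^2+\mathcal L(\phi_x)\big].\tag{A1}$$

A state $\psi$ of the finite chain is embedded by placing $|+\rangle$ on all sites $i\le0$ and $|0\rangle$ on all sites $i>N$. Explicitly, $(J\psi)_x=2^{(x-1)/2}\psi(n_1,\dots,n_N)$ for $x\le N$, and $(J\psi)_x=0$ for $x>N$. The map $J$ is an isometry. As in (8),
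$$\mathcal E(J\psi)\le\langle\psi,H_N(1,1)\psi\rangle .\tag{A2}$$

Let $P_m$ be the conditional expectation given $\xi_1,\dots,\xi_m$. Applying (12) to $P_mg$ gives
$$\gamma\operatorname{Var}(P_mg)\le\mathcal L(g)+2\|P_mg-P_{m-1}g\|^2 .$$
Letting $m\to\infty$, we obtain $\mathcal L(g)\ge\gamma\operatorname{Var}(g)$.

**Excitations far behind the front.** Suppose $\phi$ is supported on $a<X\le a+m$. The terms with $i>a$ conserve the leftmost defect in $[a,a+m]$, so they contribute at least $e_m\|\phi\|^2$. The terms with $i\le a$ contribute at least $\gamma$ times the variance over the sites $i\le a$. Hence
$$\mathcal E(\phi)\ge e_m\|\phi\|^2+\gamma\sum_x\|(1-P_m)\phi_x\|^2 .\tag{A3}$$

For general $\phi$ we use the standard IMS localization. Choose a real function $\rho$ supported on $\{1,\dots,m\}$, with $\sum\rho(x)^2=1$ and $\sum[\rho(x+1)-\rho(x)]^2\le C/m^2$. Expanding (A1) gives $\sum_a\mathcal E(\rho(X-a)\phi)\le\mathcal E(\phi)+Cm^{-2}\|\phi\|^2$. Therefore
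$$\mathcal E(\phi)\ge(\gamma-Cm^{-2})\|\phi\|^2+\gamma\sum_x\|(1-P_m)\phi_x\|^2 .\tag{A4}$$

**The lowest band.** Fourier transformation in $x$ decomposes $\mathcal E$ into the forms
$$K_k[g]=\|g-e^{ik}Sg\|^2+\mathcal L(g),\qquad |k|\le\pi .$$
They depend on $k$ through a bounded analytic term. By (A4), $K_k\ge\gamma-Cm^{-2}+\gamma(1-P_m)$ for every $m$. Thus $K_k\ge\gamma$, and since $P_m$ has finite rank, its spectrum below $2\gamma$ is discrete.

Let $\omega(k)$ be the bottom of the spectrum. By (A2), $\min_k\omega(k)=\gamma$. Since $K_k[g]\ge K_0[|g|]$, we have $\omega(0)=\gamma$.

Any non-negative ground state $f$ of $K_0$ is positive almost everywhere. Indeed, $K_0=\mathcal L+2-W$, where $W=1-\xi_1+S+S^\dagger$ preserves positivity. The Dyson series then gives $e^{-t\gamma}f\ge e^{-2t}e^{-t\mathcal L}f$. On the zero set of $f$ we thus have $e^{-t\mathcal L}f=0$ for all $t$. But $e^{-t\mathcal L}f$ converges in $L^2$ to the positive constant $\int f\,d\mu$.

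Now write $g=|g|e^{i\alpha}$. The difference $K_k[g]-K_0[|g|]$ is a sum of integrals of $|1-e^{i\vartheta}|^2$. Here $\vartheta$ is either the change of $\alpha$ under an allowed flip, or $k+\alpha(1,\xi)-\alpha(\xi)$. The weights are non-negative, depend only on $|g|$, and are positive when $|g|$ is positive. This has two consequences.

1. If $K_kg=\gamma g$ with $g\ne0$, then $|g|>0$ and $\mathcal L(e^{i\alpha})=0$. So the phase is constant, and then $k=0$. Thus $\omega(k)>\gamma$ for $k\ne0$, and the normalized positive ground state $f$ of $K_0$ spans its eigenspace.
2. Replacing $(\alpha,k)$ by $(j\alpha,jk)$, with $j$ an integer, multiplies each integrand by at most $j^2$. Hence $\omega(jk)-\gamma\le j^2[\omega(k)-\gamma]$.

Choosing $j$ with $\pi/2\le j|k|\le\pi$, we get $\omega(k)-\gamma\ge ck^2$. In terms of the shift $(\mathsf T\phi)_x=\phi_{x-1}$, this gives
$$\mathcal E(\phi)-\gamma\|\phi\|^2\ge c\,\|(1-\mathsf T)\phi\|^2 .\tag{A5}$$

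By complex conjugation $\omega$ is even. Analytic perturbation theory for an isolated simple eigenvalue now gives $\omega(k)=\gamma+Dk^2+O(k^4)$, with $D>0$. The eigenvector is $f+ikh+O(k^2)$ in the form norm, with $h\perp f$.

**Upper bound in (13).** Let $a_x=\sin(\pi x/N)$ for $0\le x\le N$, and $a_x=0$ otherwise. Put $\phi_x=a_xf+(a_{x+1}-a_x)h$. Its Fourier transform is $\hat a(k)[f+(e^{ik}-1)h]$, and the bracket differs from the eigenvector by $O(k^2)$. Hence
$$\mathcal E(\phi)-\gamma\|\phi\|^2\le D\sum_x(\nabla a)_x^2+C\sum_x(\nabla^2a)_x^2\le\Big(\frac{\pi^2D}{N^2}+\frac C{N^3}\Big)\sum_xa_x^2 ,$$
where $\nabla$ is the difference operator. We have $\|\phi\|^2\ge\sum a_x^2$, and $\phi$ occupies $N$ consecutive positions. So (A3) gives the upper bound.

**Lower bound in (13).** On $[-\pi,\pi]$ we have $\omega(k)-\gamma\ge Dk^2/(1+Ck^2)$. Since $\sin^2y\le y^2/(1+y^2/3)$, a fixed large integer $l\ge2$ satisfies $\omega(k)-\gamma\ge Dl^{-2}|1-e^{ilk}|^2$. For $\phi=J\chi^N$ it follows that
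$$e_N-\gamma\ge Dl^{-2}\sum_x\big(\|\phi_{x+l}\|-\|\phi_x\|\big)^2 .\tag{A6}$$

Fix $x_0\in(-l,0]$ and put $y_j=\|\phi_{x_0+jl}\|$. For $j\ge0$ we have $y_{-j}=2^{-jl/2}y_0$. Replace $y_{-1},y_{-2},\dots$ by $\frac34y_0,\frac12y_0,\frac14y_0,0,\dots$. This does not increase $\sum(\nabla y)^2$ and does not decrease $\sum y^2$. The new sequence is supported on at most $N/l+5$ consecutive points. The lowest Dirichlet eigenvalue of the discrete Laplacian gives
$$\sum(\nabla y)^2\ge\frac{\pi^2l^2}{N^2}\Big(1-\frac CN\Big)\sum y^2 .$$
Summing over $x_0$ in (A6) completes the proof of (13).

### Appendix B: Release of the Front from the Boundary

We prove (4), for which it is enough to consider large $N$. If $E_N(1,u)<\gamma$, then (9) and (13) give the result at once. We therefore assume $E_N(1,u)\ge\gamma$. The task is to exclude a state pinned at the right end that is almost degenerate with an extended one.

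For a state $\psi$ of a finite chain, let $\psi_x$ be its part with front at $x$. The empty configuration has $x=0$. Call $x\ge1$ *regular* for $\psi$ if
$$\|(1-P_d)(J\psi)_x\|\le\tfrac12\|\psi_x\| .$$
By (A2) and (A4), we can fix $d$ large and $\delta_0$ small so that the following holds.

**(R)** A state of mean energy at most $\gamma+\delta_0$ has at most a quarter of its weight on irregular positions $x\ge1$.

This holds for each $H_n(1,1)$. It also holds for $H_N(1,u)$ when $N\ge d$. In that case the term $\|\phi_N\|^2$ in (A1) is multiplied by $u$. The proof of (A4) is otherwise unchanged, because $E_j(1,u)\ge\gamma$ for all $j\le N$ by (8).

We also use the ground state representation. If $\psi$ is the positive ground state of a chain at $\Gamma=1$, then for real $\phi$,
$$\langle\phi,(H-E)\phi\rangle=\sum_{\eta\sim\eta'}\psi(\eta)\psi(\eta')\Big[\frac{\phi(\eta)}{\psi(\eta)}-\frac{\phi(\eta')}{\psi(\eta')}\Big]^2 .\tag{B1}$$
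The sum runs over unordered pairs of configurations joined by an allowed flip. In particular,
$$\langle\rho(X)\psi,(H-E)\rho(X)\psi\rangle\le\sum_x[\rho(x+1)-\rho(x)]^2\,\|\psi_x\|\,\|\psi_{x+1}\| .\tag{B2}$$

**Lemma 2.** Let $\psi$ be a positive ground state at $\Gamma=1$, $u\in[0,1]$, possibly preceded by spins $|+\rangle$. Let $x$ be regular, and let $n$ be a site of the chain with $x\le n\le x+r$. Then for at least $9/10$ of all $\eta\in\{0,1\}^n$,
$$2^{n/2}\psi(\eta,0,\dots,0)\ge c(r)\,\|\psi_x\| .$$

*Proof.* Take $\phi=|+\rangle^{\otimes n}\otimes|0\cdots0\rangle$ in (B1). The left side is at most $\frac12$. Using $z+z^{-1}-2\ge\ln^2z$ and (12), we find that $\ln\psi(\eta,0,\dots,0)$ has variance at most $1/(2\gamma)$ for uniformly random $\eta$. Preceding spins $|+\rangle$ only add variables on which $\psi$ does not depend, so the same bound holds with them.

Put $g=(J\psi)_x/\|\psi_x\|$. The function $\min(g,P_dg)$ has norm at least $\frac12$ and is bounded by $2^{d/2}$. Hence $\mu(g\ge\frac14)\ge2^{-d-3}$. It follows that $2^{n/2}\psi\ge\frac14\|\psi_x\|$ on a fraction at least $2^{-d-r-4}$ of $\{0,1\}^n$. Chebyshev's inequality now bounds the mean of $\ln\psi$ from below. A second application gives the claim. ∎

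**Lemma 3.** For large $n$, we have $2^{n/2}\chi^n(\eta)\ge cn^{-3/2}$ for at least $9/10$ of all $\eta\in\{0,1\}^n$.

*Proof.* Write $\chi=\chi^n$ and $F(r)=\sum_{x>n-r}\|\chi_x\|^2$. We bound $F$ from both sides, and then find a regular position near $n$.

Let $\zeta=\chi\otimes|0\rangle-|+\rangle\otimes\chi$, so that $J\zeta=(1-\mathsf T)J\chi$. By (A5), $\|\zeta\|^2\le Cn^{-2}$. Both terms of $\zeta$ have energy at most $e_n$, so by (13),
$$\langle\zeta,(H_{n+1}(1,1)-e_{n+1})\zeta\rangle\le4(e_n-e_{n+1})\le Cn^{-3}.$$
Applying (A5) to $J\zeta$ gives $\|(1-\mathsf T)^2J\chi\|^2\le Cn^{-3}$. Since $(J\chi)_x=0$ for $x>n$, summing the second differences twice gives $\|\chi_{n-j}\|^2\le C(j+1)^3n^{-3}$. Thus
$$F(r)\le Cr^4n^{-3}.\tag{B3}$$

Next let $\rho$ fall linearly from 1 at $n-2r$ to 0 at $n-r$, and be constant elsewhere. The state $\rho(X)\chi$ has mean energy at least $e_{n-r}$. So (B2) gives $(e_{n-r}-e_n)(1-F(2r))\le r^{-2}F(3r)$. By (13), for large fixed $r$ and then large $n$,
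$$F(3r)\ge cr^3n^{-3}.\tag{B4}$$
The constants in (B3) and (B4) do not depend on $r$.

Finally let $\rho$ rise linearly from 0 at $n-4r$ to 1 at $n-3r$. By (B2)–(B4), the mean energy of $\rho(X)\chi$ is at most
$$e_n+\frac{F(5r)}{r^2F(3r)}\le e_n+\frac Cr .$$
Fix $r$ so large that (R) applies. Multiplication by $\rho(x)>0$ does not affect regularity. Hence some regular $x>n-4r$ has $\|\chi_x\|^2\ge F(3r)/(8r)\ge cn^{-3}$, and Lemma 2 finishes the proof. ∎

**Proof of (4).** Put $m=\lfloor\theta N\rfloor$ with $\theta<\frac14$. We claim that for a sufficiently small constant $\theta$,
$$E_m(1,u)>E_N(1,u)+N^{-2}.\tag{B5}$$

Suppose not. Let $\phi$ be the ground state of $H_m(1,u)$, preceded by $N-m$ spins $|+\rangle$. The operator $Q=H_N(1,u)-\gamma$ is non-negative, and $\langle\phi,Q\phi\rangle\le CN^{-2}$. For $N/2\le n<N$, the same bound holds for $\chi^n$ completed by empty sites. The Cauchy–Schwarz inequality for $Q$ then gives
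$$\sum_{\eta\in\{0,1\}^n:\ \eta_n=1}\chi^n(\eta)\,\phi(\eta,1,0,\dots,0)=(e_n-\gamma)\langle\chi^n,\phi\rangle-\langle\chi^n,Q\phi\rangle\le CN^{-2}.\tag{B6}$$

Suppose $n+1$ is regular for $\phi$. The sum in (B6) runs over a quarter of $\{0,1\}^{n+1}$. The lower bounds of Lemma 2 for $\phi$ and of Lemma 3 for $\chi^n$ each fail on at most a tenth of that cube. The sum is therefore at least $cN^{-3/2}\|\phi_{n+1}\|$. Thus $\|\phi_{n+1}\|^2\le C/N$, with $C$ independent of $\theta$.

By (R), the irregular positions carry weight at most $\frac14$. The positions $x\le N-m-2$ also carry weight at most $\frac14$, since they require two of the spins $|+\rangle$ to be empty. It follows that $\frac12\le C(m+2)/N$, which is false for small $\theta$ and large $N$. This proves (B5).

Lemma 1 with $M=N-m$, together with (8), now gives
$$\Delta_N(1,u)\ge\min\{e_{N-m-1}-e_N,\;E_m(1,u)-E_N(1,u)\}\ge cN^{-2},$$
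by (13) and (B5). This completes the proof of Theorem 1.

### Appendix C: Adiabatic Estimate

We derive (17) by the usual integration by parts (cf. [15]), using (16) in place of the operator norm of $V$. Let $\psi(\lambda)$ be the real normalized ground state. Put $B=H-E$ and $G=(B+\Lambda)^{1/2}$. Let $R$ be the inverse of $B$ on $\psi^\perp$, with $R\psi=0$. Primes now denote derivatives in $\lambda$.

By (16), $\|GRG\|\le C$ and $\|G^{-1}VG^{-1}\|\le C/w$. The latter bound also holds for $B'=V-\langle\psi,V\psi\rangle$. Moreover $G\psi=\Lambda^{1/2}\psi$ and $\|G^{-1}\|=\Lambda^{-1/2}$. Perturbation theory gives
$$\psi'=-RV\psi,\qquad R'=-RB'R-|\psi\rangle\langle R\psi'|-|R\psi'\rangle\langle\psi|,\qquad\psi''=-R'V\psi-RV\psi'.$$
Inserting factors $GG^{-1}$, we obtain in turn
$$\|G\psi'\|\le C\Lambda^{1/2}/w,\qquad \|GR'G\|\le C/w,\qquad \|G\psi''\|\le C\Lambda^{1/2}/w^2 .$$
Hence
$$\|\psi'\|\le\frac Cw,\qquad\|R\psi'\|\le\frac C{w\Lambda},\qquad\|(R\psi')'\|\le\frac C{w^2\Lambda}.\tag{C1}$$

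After removal of the dynamical phase, the true state obeys $i\dot\Psi=B\Psi$. The comparison state $\Phi=\psi+ivR\psi'$ obeys $i\dot\Phi-B\Phi=-v\,(vR\psi')'$. By Duhamel's formula and unitarity, at the end of the ramp
$$\|\Psi-\psi\|\le2\max\|vR\psi'\|+\int\|(vR\psi')'\|\,d\lambda .$$
Substituting (C1) gives (17).
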